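\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\d}{\mathrm d}
\renewcommand{\i}{\mathrm i}
\renewcommand{\P}{\mathbb P}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
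\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sP}{\mathsf P}
\newcommand{\sv}{\mathsf v}
\newcommand{\bp}{\mathbf p}
\newcommand{\bj}{\mathbf j}
\newcommand{\1}{\mathbf 1}

\title[Belavkin equations beyond propagation of chaos]
{Gaussian Fluctuations and Full-State Approximation for Belavkin Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ finite-dimensional quantum particles with mean-field interaction,
each under continuous diffusive observation, and describe their conditional
state beyond propagation of chaos. First, the entire $N$-particle conditional
state is approximated within $\varepsilon$ in trace norm by a sum of
$\varepsilon^{-O(1)}$ tensor products of one-particle filters. The number of
terms does not depend on $N$. The estimate holds under arbitrary feedback on
the local Hamiltonians, including feedback computed from the approximation
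itself. Second, for identical uncontrolled particles, we prove a functional
central limit theorem for the conditional marginals. This solves, in finite
dimension, an open problem of Kolokoltsov. The covariance is determined by a
stochastic Riccati equation for the limiting pair correlation, and collective
observables are asymptotically Gaussian given the records. Both results allow
mixed states, general measurement operators and every efficiency. The first
follows from a random sampling of a truncated Dyson series. The second rests
on analyticity in the interaction strength on a domain independent of $N$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

The state of $N$ observed quantum particles, conditioned on all their
measurement records, is a random density matrix $\rho_t^N$ of size
$d^N\times d^N$. For mean-field interactions, propagation of chaos identifies
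the limit of each fixed marginal with a product of independent one-particle
filters $\gamma_t^j$. In this limit, the record of one particle carries no
information about another. The limit also leaves $\rho_t^N$ itself
undetermined, since this state can stay at a positive distance from
$\gamma_t^1\otimes\cdots\otimes\gamma_t^N$. Two questions remain:

\medskip
\noindent\emph{Can the whole conditional state be computed from one-particle
filters, to any prescribed accuracy? What do the records of the population
reveal about a given particle, at the first order beyond the mean-field limit?}
\medskip

We answer both questions for product initial states on finite time intervals.
Theorem~\ref{thm:bank} constructs a causal approximation $\sigma_t^N$ such that
\[
 \sup_{0\le t\le T}\E\|\rho_t^N-\sigma_t^N\|_1\le\varepsilon.
\]
It is built from $N\varepsilon^{-O(1)}$ matrices of size $d\times d$.
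Theorem~\ref{thm:clt} proves that
\[
 \sqrt N\,(\rho_t^{N,j}-\gamma_t^j)\Longrightarrow F_t^j
\]
as processes, where $\rho^{N,j}$ is the marginal of particle $j$. The limit
solves an explicit linear equation and is Gaussian conditionally on the
particle's own noise.

\medskip
\noindent\textbf{Relation to previous work.}
Kolokoltsov \cite{K21,K22} proved propagation of chaos for pure states under
perfect observation. De Bouard--Guo--H\'erouard \cite{BGH} treated wave
functions in infinite dimension. Guo \cite{Guo} covered mixed states,
inefficient detection and correlated initial data in finite dimension. These
results are laws of large numbers for fixed marginals. We use the framework
of \cite{Guo}, including its purification and its dilation by unobserved
channels.

The dynamic central limit theorem is Open Problem~3 in Kolokoltsov's survey
\cite[Section~8]{K26}. Kar \cite{Kar} studied it for pure states and perfect
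observation in finite dimension. He bounded correlations by excitation
amplitudes, proved tightness, and derived the form of the linear system
\eqref{eq:limit} for subsequential limits. In that work, Gaussianity and
uniqueness of the limit depend on an unproved decorrelation statement.
Theorem~\ref{thm:clt} requires no such hypothesis, gives a closed equation
for the covariance, and removes purity and perfect observation.

For closed systems, central limit theorems and norm approximations are known
\cite{BKS,LNS}. They concern a deterministic state, and do not describe the
effect of conditioning on $N$ records. We know of no earlier approximation of
the full conditional state with arbitrary accuracy and size linear in $N$.

\medskip
\noindent\textbf{The first mechanism: truncation and sampling.}
After subtraction of the mean field, each interaction moves at most two
particles out of their reference states. Local measurements and local
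Hamiltonians do not increase the number of such particles. The Dyson series
can therefore be truncated at an order independent of $N$. Each interaction
is then written as an average of small one-particle kicks. The kicks are
sampled causally, so the sampling error is a martingale even when the
feedback depends on them. Counting excitations follows Pickl \cite{Pickl}.
Truncation orders that grow geometrically over short intervals are familiar
in kinetic theory \cite{BGS}. Representations of closed many-body dynamics by
random product states go back at least to Carusotto--Castin--Dalibard
\cite{CCD}.

\medskip
\noindent\textbf{The second mechanism: continuation in the coupling.}
The central limit theorem requires triple correlations to be $o(N^{-3/2})$,
whereas counting excitations gives only $O(N^{-3/2})$. We multiply the
centered interaction by a complex number $\lambda$ and prove the counting
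bounds on a neighborhood of $[0,1]$ that is independent of $N$. At
$\lambda=0$, every Taylor coefficient of the triple correlation, suitably
weighted, is $O(N^{-2})$. A normal-family argument carries the improvement to
$\lambda=1$. This use of analyticity is classical in statistical mechanics
\cite{Ruelle}, as is the representation of cumulants by roots of unity
\cite{Sylvester}. For closed systems with real coupling, exponential bounds
on excitations are proved in \cite{GRD}.

\medskip
\noindent\textbf{Consequences and scope.}
At a fixed horizon, the exact filter can be tracked to any inverse polynomial
accuracy by a system of polynomial size. This applies in the controlled
setting that motivates mean-field quantum filtering \cite{K22,CAAL}. The
exponent we obtain is large and grows exponentially with $T$, and time
discretization is not discussed. No rate is claimed in the central limit
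theorem.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:framework} states the results. Section~\ref{sec:bank} proves
Theorem~\ref{thm:bank}. Section~\ref{sec:analytic} establishes the correlation
estimates, and Section~\ref{sec:clt} deduces Theorem~\ref{thm:clt}. The
appendix proves an operator bound used by both mechanisms.

\section{Mathematical framework and main results}\label{sec:framework}

Let $\HH$ be a complex Hilbert space of dimension $d<\infty$. We write
$\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and
Hilbert--Schmidt norms, and $[N]:=\{1,\dots,N\}$. A particle label in a
subscript indicates the tensor factor on which an operator or a linear map
acts. Fix $T>0$, $N\ge2$ and an efficiency $\eta\in(0,1]$.

\subsection{The monitored system}

Let $L^{(1)},\dots,L^{(m)}$ be operators on $\HH$, and put
\begin{gather*}
 \cD(X):=\sum_k\Big(L^{(k)}XL^{(k)*}-\tfrac12\{L^{(k)*}L^{(k)},X\}\Big),\qquad
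 \cC_k(X):=L^{(k)}X+XL^{(k)*},\\
 b_k(X):=\Tr\,\cC_k(X),\qquad \cE_k(X):=\cC_k(X)-b_k(X)X.
\end{gather*}
The interaction $V$ is a self-adjoint operator on $\HH\otimes\HH$, invariant
under exchange of the factors. Its coefficients in a basis of self-adjoint
operators on $\HH$ form a real symmetric matrix. Diagonalizing this matrix
gives a finite sum
\begin{equation}\label{eq:V}
 V=\sum_av_aB_a\otimes B_a,\qquad v_a\in\mathbb R,\quad B_a=B_a^*,\quad\|B_a\|\le1.
\end{equation}
We fix such a representation with $\sv:=\sum_a|v_a|>0$, and set
$V^X:=\sum_av_a\Tr(B_aX)B_a$.

Let $(\Omega,(\cY_t),\Q)$ carry independent Brownian motions $Y^{k,j}$,
$k\in[m]$, $j\in[N]$, which represent the records. It also carries the
Poisson processes of Subsection~\ref{subsec:bank}, independent of the
records. The filtration is generated by all these processes. Given bounded
predictable self-adjoint operators $h_t^j$ on $\HH$, put
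\[
 H_t^N:=\sum_j(h_t^j)_j+\frac1N\sum_{i<j}V_{ij}.
\]
The Zakai equation with initial state $\rho_0^N$ is
\begin{equation}\label{eq:zakai}
 \d\widehat\rho_t^N=\Big(-\i[H_t^N,\widehat\rho_t^N]+\sum_j\cD_j(\widehat\rho_t^N)\Big)\d t
 +\sqrt\eta\sum_{k,j}\cC_{k,j}(\widehat\rho_t^N)\,\d Y_t^{k,j}.
\end{equation}
We use the following standard facts; see \cite{BvHJ} and
\cite[Section~3.1]{Guo}. The solution is positive semidefinite, and its trace
is a strictly positive martingale. The physical law is
$\P:=\Tr(\widehat\rho_T^N)\Q$, and $\E$ denotes expectation under $\P$. The
conditional state is $\rho_t^N:=\widehat\rho_t^N/\Tr\,\widehat\rho_t^N$. Its
marginal on distinct particles $j_1,\dots,j_n$, in this order, is
$\rho_t^{N,j_1\dots j_n}$. The innovations
$W_t^{k,j}:=Y_t^{k,j}-\sqrt\eta\int_0^tb_k(\rho_s^{N,j})\,\d s$ are
independent Brownian motions under $\P$, and $\rho^N$ solves the Belavkin
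equation
\begin{equation}\label{eq:belavkin}
 \d\rho_t^N=\Big(-\i[H_t^N,\rho_t^N]+\sum_j\cD_j(\rho_t^N)\Big)\d t
 +\sqrt\eta\sum_{k,j}\Big(\cC_{k,j}(\rho_t^N)-b_k(\rho_t^{N,j})\rho_t^N\Big)\d W_t^{k,j}.
\end{equation}

\begin{hypothesis}\label{hyp}
We distinguish two settings. In both, the one-particle initial states are
arbitrary density matrices.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Controlled particles: $\rho_0^N=\gamma_0^1\otimes\cdots\otimes\gamma_0^N$,
and the $h^j$ are any processes as above.
\item Identical uncontrolled particles: $\rho_0^N=\gamma_0^{\otimes N}$, and
$h_t^j=h$ for a fixed operator $h$.
\end{enumerate}
\end{hypothesis}

\subsection{A bank of one-particle filters}\label{subsec:bank}

Given continuous adapted processes $\zeta^1,\dots,\zeta^N$ with values in the
one-particle states, set
\begin{equation}\label{eq:centering}
 \overline h_t^j:=h_t^j+\frac1N\sum_{l\ne j}V^{\zeta_t^l},\qquad
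 B_{a,t}^j:=B_a-\Tr(B_a\zeta_t^j)I.
\end{equation}
Let $\widehat\gamma^j$ start at $\gamma_0^j$ and solve
\begin{equation}\label{eq:one-zakai}
 \d X_t=\big(-\i[\overline h_t^j,X_t]+\cD(X_t)\big)\d t+\sqrt\eta\sum_k\cC_k(X_t)\,\d Y_t^{k,j},
\end{equation}
and put $\overline\gamma^j:=\widehat\gamma^j/\Tr\,\widehat\gamma^j$. For the
construction below we make the self-consistent choice
$\zeta^j=\overline\gamma^j$. The resulting system is locally Lipschitz.
Along a local solution, the $\widehat\gamma^j$ are positive semidefinite, the
$\overline h^j$ are bounded, and the traces are stochastic exponentials with
bounded integrands. The solution is therefore global.

Fix integers $K,R\ge1$. Divide $(0,T]$ into $M:=\lceil576\sv T\rceil$ equal
consecutive intervals $I_1,\dots,I_M$, and put $K_\ell:=2^{\ell-1}K$ and
$\overline K:=2^MK$. Take $R$ independent Poisson processes of rate
$\sv\overline K$, indexed by $\alpha\in[R]$. Each point carries an
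independent mark $(a,z)$, where $a$ has law $|v_a|/\sv$ and $z$ is
independent and uniform on the unit circle. Define
\[
 w_t^\alpha:=e^{\sv\overline Kt}\prod\big(-\i\operatorname{sgn}(v_a)\,\overline z^{\,2}\big),
\]
where the product runs over the points of process $\alpha$ up to time $t$.
This weight is set to zero permanently as soon as $K_\ell$ of these points
have fallen in one interval $I_\ell$.

A point at time $s$ with mark $(a,z)$ determines the \emph{kicks}
\[
 Q^j:=I+z(\overline KN)^{-1/2}B_{a,s}^j,\qquad j\in[N].
\]
For $\alpha,\beta\in[R]$, let $\widehat\gamma^{j,\alpha\beta}$ start at
$\gamma_0^j$ and solve the linear equation \eqref{eq:one-zakai} between
points. It is multiplied on the left by $Q^j$ at each point of process
$\alpha$, and on the right by $(Q^j)^*$ at each point of process $\beta$. Set
\begin{equation}\label{eq:sigma}
 \widehat\sigma_t^N:=\frac1{R^2}\sum_{\alpha,\beta=1}^Rw_t^\alpha\overline{w_t^\beta}\;
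 \widehat\gamma_t^{1,\alpha\beta}\otimes\cdots\otimes\widehat\gamma_t^{N,\alpha\beta},
 \qquad\sigma_t^N:=\frac{\widehat\sigma_t^N}{\Tr\,\widehat\sigma_t^N}.
\end{equation}
If the trace vanishes, $\sigma_t^N$ is any fixed state.

\subsection{Correlations and the limiting equations}

Under Hypothesis~\ref{hyp}(2), equation \eqref{eq:belavkin} has a unique
strong solution \cite{MvH}. We may thus drive the systems for all $N$ by one
sequence of Brownian motions $W^j=(W^{k,j})_k$. The law of each system is
invariant under relabeling of the particles. The mean-field limit is
\begin{equation}\label{eq:MF}
 \d\gamma_t^j=\mathfrak l_t(\gamma_t^j)\,\d t+\sqrt\eta\sum_k\cE_k(\gamma_t^j)\,\d W_t^{k,j},\qquad
 \mathfrak l_t(X):=-\i[h+V^{\xi_t},X]+\cD(X),
\end{equation}
where $\gamma_0^j=\gamma_0$ and $\xi_t=\E\gamma_t^j$ solves
$\dot\xi_t=\mathfrak l_t(\xi_t)$.

The \emph{connected correlations} $\kappa^N$ are defined recursively by
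\[
 \rho^{N,S}=\sum_{\pi\text{ partition of }S}\ \bigotimes_{J\in\pi}\kappa^{N,J},
\]
with each factor placed on its own particles. For example,
$\kappa^{N,ij}=\rho^{N,ij}-\rho^{N,i}\otimes\rho^{N,j}$. The fluctuations are
\[
 F_t^{N,j}:=\sqrt N(\rho_t^{N,j}-\gamma_t^j),\qquad
 G_t^N:=\sqrt N\Big(\frac1N\sum_j\rho_t^{N,j}-\xi_t\Big).
\]
For one-particle states $\gamma,\xi$, define the linear maps
\begin{gather*}
 \cR(\gamma)X:=-\i[V^X,\gamma],\qquad
 \cE_k'(\gamma)X:=\cC_k(X)-b_k(\gamma)X-b_k(X)\gamma,\\
 \cK(\gamma,\xi)X:=-\i[h+V^\xi,X]+\cD(X)-\eta\sum_kb_k(X)\cE_k(\gamma).
\end{gather*}
For states $\gamma,\gamma'$ and operators $X,X'$ on $\HH\otimes\HH$, put
\begin{align*}
 \cT(\gamma,\gamma')&:=-\i\big[V-V^{\gamma'}\otimes I-I\otimes V^\gamma,\ \gamma\otimes\gamma'\big],\\
 X\diamond X'&:=\eta\sum_k(\id\otimes b_k)(X)\otimes(b_k\otimes\id)(X').
\end{align*}
A \emph{kernel} is a progressively measurable functional $C_t(W^1,W^2)$ with
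values in the self-adjoint operators on $\HH\otimes\HH$. We write
$C_t^{ij}:=C_t(W^i,W^j)$, and $\E_l$ for integration over $W^l$ with the
other Brownian motions fixed. The Riccati equation is $C_0=0$ and
\begin{equation}\label{eq:riccati}
\begin{aligned}
 \d C^{12}={}&\Big(\cK(\gamma^1,\xi)_1C^{12}+\cK(\gamma^2,\xi)_2C^{12}+\cT(\gamma^1,\gamma^2)\Big)\d t\\
 &+\E_3\Big[\cR(\gamma^1)_1C^{32}+\cR(\gamma^2)_2C^{13}-C^{13}\diamond C^{32}\Big]\d t\\
 &+\sqrt\eta\sum_k\Big(\cE_k'(\gamma^1)_1C^{12}\,\d W^{k,1}+\cE_k'(\gamma^2)_2C^{12}\,\d W^{k,2}\Big).
\end{aligned}
\end{equation}
Here the subscripts $1,2$ refer to the two factors of $\HH\otimes\HH$.

Fix $n\ge1$. Let $\mathsf E$ be the Euclidean space of $(n+1)$-tuples of
self-adjoint operators on $\HH$, indexed by $0,\dots,n$. For $l>n$, define
$\mathsf g^{k,l}_t\in\mathsf E$ by its components
\[
 \mathsf g^{k,l}(0):=\cE_k(\gamma^l)+\E_1\big[(\id\otimes b_k)C^{1l}\big],\qquad
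 \mathsf g^{k,l}(j):=(\id\otimes b_k)C^{jl},\quad j\in[n].
\]
Let $\widetilde W$ be a standard Brownian motion in $\mathsf E$, independent
of all the $W^j$, and put
\[
 \Sigma_t:=\eta\sum_k\E_{n+1}\big[\mathsf g_t^{k,n+1}(\mathsf g_t^{k,n+1})^\top\big],\qquad
 (\mathcal M_t^0,\dots,\mathcal M_t^n):=\int_0^t\Sigma_s^{1/2}\,\d\widetilde W_s.
\]
The limiting fluctuations start at zero and solve
\begin{equation}\label{eq:limit}
\begin{aligned}
 \d G_t&=\big(\mathfrak l_t(G_t)+\cR(\xi_t)G_t\big)\d t+\d\mathcal M_t^0,\\
 \d F_t^j&=\big(\mathfrak l_t(F_t^j)+\cR(\gamma_t^j)G_t\big)\d t
 +\sqrt\eta\sum_k\cE_k'(\gamma_t^j)F_t^j\,\d W_t^{k,j}+\d\mathcal M_t^j.
\end{aligned}
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:bank}
Under Hypothesis~\ref{hyp}(1), the operator $\sigma_t^N$ in \eqref{eq:sigma}
is a density matrix, and
\begin{equation}\label{eq:main-bank}
 \sup_{0\le t\le T}\E\|\rho_t^N-\sigma_t^N\|_1\le8\cdot2^{-K}+e^{c_*K}R^{-1/2},
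 \qquad c_*:=2^M(400+73\sv T).
\end{equation}
Consequently, there is $\varkappa$, depending only on $\sv T$, such that for
every $\varepsilon\in(0,1/2]$ the error is at most $\varepsilon$ for some $K$
and some $R\le\varepsilon^{-\varkappa}$.
\end{theorem}

The bound is independent of $N$, $d$, $\eta$, the measurement operators, the
initial states and the feedback. The Hamiltonian of each particle may depend
on all past records and on the past of the filter bank. Any fixed marginal of
$\sigma_t^N$, or the expectation of any product of $N$ one-particle
observables, is obtained from \eqref{eq:sigma} by $O(NR^2)$ operations on
matrices of fixed size.

\begin{theorem}\label{thm:clt}
Under Hypothesis~\ref{hyp}(2), the following statements hold as $N\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=.4em]
\item Equation \eqref{eq:riccati} has a unique solution with
$\sup_{t\le T}\E\|C_t\|_2^2<\infty$. For every $t\le T$ and $n\ge3$,
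\[
 N\kappa_t^{N,12}\longrightarrow C_t^{12}\quad\text{and}\quad
 N^{n/2}\kappa_t^{N,1\dots n}\longrightarrow0\qquad\text{in }L^2.
\]
\item For every $n\ge1$,
\[
 \big(W^1,\dots,W^n,G^N,F^{N,1},\dots,F^{N,n}\big)\Longrightarrow
 \big(W^1,\dots,W^n,G,F^1,\dots,F^n\big)
\]
for the uniform topology on $[0,T]$. Given $W^1,\dots,W^n$, the process
$(G,F^1,\dots,F^n)$ is centered Gaussian. Moreover, in finite-dimensional
distributions,
\[
 \sqrt N\big(\rho^{N,1\dots n}-\gamma^1\otimes\cdots\otimes\gamma^n\big)
 \Longrightarrow\sum_{j=1}^n\gamma^1\otimes\cdots\otimes F^j\otimes\cdots\otimes\gamma^n.
\]
\item Let $O$ be self-adjoint on $\HH$ and $t\le T$. In the state $\rho_t^N$,
the observable $N^{-1/2}\sum_j(O_j-\Tr(O\xi_t))$ has mean $\Tr(OG_t^N)$.
Its spectral distribution, centered at this mean, converges weakly in
probability to the centered Gaussian law with deterministic variance
\[
 s_t(O):=\E\big[\Tr(O^2\gamma_t^1)-\Tr(O\gamma_t^1)^2\big]+\E\,\Tr\big((O\otimes O)C_t^{12}\big).
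\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:example}
The new terms do not vanish in general. Let $\sigma_x,\sigma_y,\sigma_z$ be
the Pauli matrices, and take $m=1$, $L^{(1)}=\sigma_y$,
$V=\sigma_z\otimes\sigma_z$ and $\gamma_0=(I+\sigma_x)/2$. Equation
\eqref{eq:riccati} gives, in $L^2$,
\[
 C_t^{12}=\tfrac t2(\sigma_y\otimes\sigma_z+\sigma_z\otimes\sigma_y)+o(t),\qquad
 (\id\otimes b_1)C_t^{12}=2t\sigma_z+o(t).
\]
Thus $\mathcal M^1\ne0$, and the exterior records move the state of particle
$1$ at order $N^{-1/2}$. For $O=\sigma_y+\sigma_z$, the last term in $s_t(O)$
is $4t+o(t)$. This term is absent in the state $\bigotimes_j\gamma_t^j$, by
the classical central limit theorem. Hence
$\liminf_N\E\|\rho_t^N-\bigotimes_j\gamma_t^j\|_1>0$ for small $t>0$.
\end{remark}

\subsection{Comparison with closed systems and the exterior records}

In a closed system, triple correlations enter the equation for
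$N\kappa^{N,12}$ through a drift of size $\sum_l\|\kappa^{N,12l}\|_2$. The
counting bound $\kappa^{N,123}=O(N^{-3/2})$ makes this drift negligible.
Conditioning adds the martingale
\[
 N\sqrt\eta\sum_k\sum_{l\ge3}\int(\id\otimes\id\otimes b_k)\kappa^{N,12l}\,\d W^{k,l},
\]
for which the same bound gives only a variance of order one. The equation for
each higher correlation contains a term of the same critical size. This is
why the second limit in Theorem~\ref{thm:clt}(i) is proved without using the
marginal equations.

\section{The full conditional state: dilation and sampling}\label{sec:bank}

\subsection{Dilation}\label{subsec:dilation}

This subsection applies to any choice of the $\zeta^j$ in
\eqref{eq:centering}. Up to a real multiple of the identity,
\[
 H_t^N=\sum_j(\overline h_t^j)_j+\Delta_t,\qquad
 \Delta_t:=\frac1N\sum_av_a\sum_{i<j}(B_{a,t}^i)_i(B_{a,t}^j)_j.
\]
Take the product of $\Omega$ with a Wiener space carrying further independent
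Brownian motions $U^j=(U^{k,j})_k$. The norm $\|\cdot\|_{L^2}$ of a random
vector refers to the product of $\Q$ and this Wiener measure. Choose a
purification $\varphi_0^j\in\HH\otimes\HH$ of $\gamma_0^j$. All one-particle
operators act on the first factor of this space.

Let $\sP_{t,s}^j$ be the invertible fundamental solution of
\begin{equation}\label{eq:sse}
 \d\varphi_t=\Big(-\i\overline h_t^j-\tfrac12\sum_kL^{(k)*}L^{(k)}\Big)\varphi_t\,\d t
 +\sum_kL^{(k)}\varphi_t\big(\sqrt\eta\,\d Y_t^{k,j}+\sqrt{1-\eta}\,\d U_t^{k,j}\big).
\end{equation}
Put $\varphi_t^j:=\sP_{t,0}^j\varphi_0^j$ and
$\sP_{t,s}:=\bigotimes_j\sP_{t,s}^j$. For $\lambda\in\mathbb C$, let
$\psi^\lambda$ solve
\begin{equation}\label{eq:duhamel}
 \psi_t^\lambda=\bigotimes_j\varphi_t^j-\i\lambda\int_0^t\sP_{t,s}\Delta_s\psi_s^\lambda\,\d s,
\end{equation}
and write $\psi:=\psi^1$. By It\^o's formula, the squared norm of a solution
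of \eqref{eq:sse} has no drift. Thus $\sP_{t,s}$ preserves the $L^2$ norm of
random vectors measurable at time $s$. The same holds for the interacting
propagator at $\lambda=1$, since $\Delta$ is self-adjoint.

For random vectors $X,X'$, let $\mathsf D(X,X')$ be obtained from
$|X\rangle\langle X'|$ by tracing out the purifying factors and integrating
over the $U^j$. This integration removes the $\d U$ terms in It\^o's formula.
Uniqueness for \eqref{eq:zakai} and \eqref{eq:one-zakai} then gives
\begin{equation}\label{eq:recover}
 \mathsf D(\psi_t,\psi_t)=\widehat\rho_t^N,\qquad
 \mathsf D(\varphi_t^j,\varphi_t^j)=\widehat\gamma_t^j.
\end{equation}

Let $\mathfrak k_t$ be the space of square-integrable $\HH\otimes\HH$-valued
functions of one path $U^j|_{[0,t]}$. For fixed $\omega\in\Omega$, we regard
$\varphi_t^j$ as an element of $\mathfrak k_t$ and $\psi_t$ as an element of
$\mathfrak k_t^{\otimes N}$. We call the latter space the \emph{fiber}, and
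denote its norm by $|\cdot|$. In particular,
$|\psi_t|^2=\Tr\,\widehat\rho_t^N$.

\begin{lemma}\label{lem:vector}
If $X$ is square integrable and measurable at time $t$, and $\sigma$ is the
normalization of $\mathsf D(X,X)$, then
$\E\|\rho_t^N-\sigma\|_1\le2\|\psi_t-X\|_{L^2}$.
\end{lemma}

\begin{proof}
The trace distance between the projections onto two lines is twice the sine
of their angle. Since partial traces contract the trace norm,
$\|\rho_t^N-\sigma\|_1\le2|\psi_t-X|/|\psi_t|$. This also holds for any state
$\sigma$ when $X=0$. Multiply by $|\psi_t|^2$, integrate under $\Q$, and use
Cauchy--Schwarz with $\|\psi_t\|_{L^2}=1$.
\end{proof}

Let $\widehat q_j$ be the projection onto the orthogonal complement of
$\varphi_t^j$ in the $j$-th factor of the fiber, and put
$\widehat\cN_t:=\sum_j\widehat q_j$. The following bound is proved in
Appendix~\ref{app}.

\begin{lemma}\label{lem:excitations}
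On a tensor product of $N$ Hilbert spaces, let $p_j=1-q_j$ be a rank-one
projection on factor $j$, and put $\cN:=\sum_jq_j$. Let $D_j$ act on factor
$j$, with $\|D_j\|\le2$ and $p_jD_jp_j=0$. Then
$\mathsf e_r:=\sum_{|J|=r}\prod_{j\in J}D_j$ changes $\cN$ by at most $r$, and
\[
 \|\mathsf e_r\1_{\{\cN\le n\}}\|\le\frac{\big(6\sqrt{N(n+r)}\big)^r}{r!}.
\]
\end{lemma}

\subsection{Truncation of the Dyson series}

For the rest of this section, $\zeta^j=\overline\gamma^j$. By
\eqref{eq:recover}, the operators $B_{a,t}^j$ satisfy the assumptions of
Lemma~\ref{lem:excitations} in each fiber.

A random vector at time $t$ has \emph{grade} $n$ if it lies almost surely in
the range of $\1_{\{\widehat\cN_t\le n\}}$. This range is the sum of the
spaces $\mathfrak k_t^{\otimes J}\otimes\bigotimes_{j\notin J}\varphi_t^j$
over $|J|\le n$. For fixed $\omega$, the matrix $\sP_{t,s}^j$ is a
square-integrable function of the increments of $U^j$ after time $s$. It
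therefore defines a bounded map from $\mathfrak k_s$ to $\mathfrak k_t$ that
sends $\varphi_s^j$ to $\varphi_t^j$. Hence $\sP_{t,s}$ preserves the grade.

By Lemma~\ref{lem:excitations}, $\Delta_t$ maps grade $n$ to grade $n+2$ with
norm at most $18\sv(n+2)$. Suppose that $X_s$ has grade $n$ for every $s$.
Let $E$ be a measurable set of ordered times $s_1<\dots<s_p\le t$, all lying
in a fixed interval of length $\tau$. Since
$\prod_{u=1}^p(n+2u)/p!\le2^p\binom{n+p}p\le2^n4^p$, we obtain
\begin{equation}\label{eq:dyson}
 \Big\|\int_E\sP_{t,s_p}\Delta_{s_p}\cdots\sP_{s_2,s_1}\Delta_{s_1}X_{s_1}\,\d s\Big\|_{L^2}
 \le2^n(72\sv\tau)^p\sup_s\|X_s\|_{L^2}.
\end{equation}
The bound remains true if the leftmost propagator is the interacting one.

For $\bp=(p_1,\dots,p_M)$, let $\psi_t^{(\bp)}$ be the part of the Dyson
series of $\psi_t$ with exactly $p_\ell$ interaction times in each $I_\ell$.
Thus, with $\mathbf e_\ell$ the coordinate vectors,
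\begin{equation}\label{eq:recursion}
 \psi_t^{(\bp)}=\1_{\{\bp=0\}}\bigotimes_j\varphi_t^j
 -\i\sum_\ell\int_{I_\ell\cap[0,t]}\sP_{t,s}\Delta_s\psi_s^{(\bp-\mathbf e_\ell)}\,\d s,
\end{equation}
where terms with a negative index vanish. Call $\bp$ \emph{admissible} if
$0\le p_\ell<K_\ell$ for all $\ell$. There are at most $2^{\overline K}$
admissible vectors, and each has $\sum_\ell p_\ell<\overline K$.

\begin{proposition}\label{prop:truncation}
The sum $u_t$ of $\psi_t^{(\bp)}$ over admissible $\bp$ satisfies
$\|\psi_t-u_t\|_{L^2}\le4\cdot2^{-K}$ for all $t\le T$.
\end{proposition}

\begin{proof}
At the left endpoint $s$ of $I_\ell$, the vector $u_s$ has grade
$2(K_1+\dots+K_{\ell-1})\le2K_\ell$. On $I_\ell$, the vector $u_t$ is the sum
of the Dyson terms of order less than $K_\ell$ for the interacting evolution
of $u_s$. The remainder is an integral of order $K_\ell$ as in
\eqref{eq:dyson}, with the interacting propagator on the left. As
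$72\sv T/M\le1/8$, its norm is at most
$4^{K_\ell}8^{-K_\ell}\|u_s\|_{L^2}$.

The interacting evolution is isometric and $\|\psi_s\|_{L^2}=1$. Therefore
\[
 1+\|\psi_t-u_t\|_{L^2}\le(1+2^{-K_\ell})\big(1+\|\psi_s-u_s\|_{L^2}\big),\qquad t\in I_\ell.
\]
Iterate and use $\sum_\ell2^{-K_\ell}\le2^{1-K}\le1$.
\end{proof}

\subsection{Causal sampling and conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:bank}]
Let $\varphi^{j,\alpha}$ start at $\varphi_0^j$, solve \eqref{eq:sse} between
the points of process $\alpha$, and be multiplied by $Q^j$ at these points.
As in \eqref{eq:recover},
$\mathsf D(\varphi^{j,\alpha},\varphi^{j,\beta})=\widehat\gamma^{j,\alpha\beta}$.
Among the unobserved noises, $\varphi^{j,\alpha}$ depends only on $U^j$.
Hence
\[
 \widehat\sigma_t^N=\mathsf D(X_t,X_t)\ge0,\qquad
 X_t:=\frac1R\sum_\alpha X_t^\alpha,\qquad X_t^\alpha:=w_t^\alpha\bigotimes_j\varphi_t^{j,\alpha}.
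\]
It remains to compare $X_t$ with $u_t$.

\emph{Step 1: the equation of a sample.}
For admissible $\bp$, let $X_t^{\alpha,\bp}$ equal $X_t^\alpha$ if process
$\alpha$ has exactly $p_\ell$ points in each $I_\ell\cap[0,t]$, and zero
otherwise. At a point in $I_\ell$, its jump is
\[
 -X_{t-}^{\alpha,\bp}-\i\operatorname{sgn}(v_a)\overline z^{\,2}
 (Q^1\otimes\cdots\otimes Q^N)X_{t-}^{\alpha,\bp-\mathbf e_\ell}.
\]
Averaging over $z$ selects the coefficient of $z^2$ in the tensor product.
The compensator of the jumps therefore has density
\[
 -\sv\overline KX_t^{\alpha,\bp}-\i\Delta_tX_t^{\alpha,\bp-\mathbf e_\ell}.
\]
The first term cancels the exponential growth of $w^\alpha$. Let
$\mathsf m^{\alpha,\bp}$ be the compensated sum of the jumps. By variation of
constants, $R^{-1}\sum_\alpha X^{\alpha,\bp}$ satisfies \eqref{eq:recursion}
with the additional term
\[
 Z_t^{\bp}:=\frac1R\sum_\alpha\int_0^t\sP_{t,s}\,\d\mathsf m_s^{\alpha,\bp}.
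\]
These are pathwise Stieltjes integrals.

\emph{Step 2: the size of a sample.}
Expand every kick. Let $X^{\alpha,\bp,r}$ be the part of $X^{\alpha,\bp}$
containing exactly $r$ factors $B_{a,s}^j$ in total. It has grade $r$.
Condition on all the Poisson processes. The Brownian motions keep their law
and the coefficients remain adapted, so $\sP$ remains isometric. If there
have been $p\le\overline K$ kicks, Lemma~\ref{lem:excitations} bounds the
conditional $L^2$ norm of $X^{\alpha,\bp,r}$ by
\[
 e^{\sv T\overline K}\sum_{r_1+\dots+r_p=r}\prod_{u=1}^p
 \frac{\big(6\sqrt{r/\overline K}\big)^{r_u}}{r_u!}
 \le A_r:=e^{\sv T\overline K}\frac{\big(6\sqrt{\overline Kr}\big)^r}{r!}.
\]
This holds at every time, including just before and after a jump.

\emph{Step 3: the martingale error.}
Write accordingly $Z^{\bp}=\sum_rZ^{\bp,r}$, where $Z^{\bp,r}$ is formed from
the compensated jumps of the $X^{\alpha,\bp,r}$. It has grade $r$. By It\^o's
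formula, its squared norm minus the sum of its squared jumps is a local
martingale. Each $X^{\alpha,\bp,r}$ jumps at most twice, and distinct samples
never jump together. Step 2 and Fatou's lemma give
\[
 \sup_{t\le T}\|Z_t^{\bp,r}\|_{L^2}\le\sqrt{2/R}\,A_r.
\]
The samples need not be independent for this argument.

Subtract \eqref{eq:recursion} from the equation in Step 1 and iterate. The
error with index $\bp$ is a sum, over $\bp'\le\bp$, of integrals of the form
\eqref{eq:dyson} applied to $Z^{\bp'}$. Each has order less than
$\overline K$. Summing over $\bp$, $\bp'$ and $r$ yields
\[
 \|X_t-u_t\|_{L^2}\le4^{\overline K}(1+72\sv T)^{\overline K}\sqrt{2/R}\,\sum_r2^rA_r.
\]
Since $r^r\le e^rr!$ and $\sum_rx^r/\sqrt{r!}\le\sqrt2e^{x^2}$, the last sum
is at most $\sqrt2\exp((144e+\sv T)\overline K)$. Therefore
$2\|X_t-u_t\|_{L^2}\le e^{c_*K}R^{-1/2}$. Proposition~\ref{prop:truncation}
and Lemma~\ref{lem:vector} prove \eqref{eq:main-bank}. For the last
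assertion, take $K=\lceil\log_2(9/\varepsilon)\rceil$ and
$R=\lceil4^Ke^{2c_*K}\rceil$.
\end{proof}

\section{Decay of correlations by analytic continuation}\label{sec:analytic}

From now on Hypothesis~\ref{hyp}(2) holds, and the Poisson processes are
discarded. Constants $c$ are independent of $N$ and of $t\le T$. They may
depend on the model and on the fixed orders under consideration. For $n\ge2$,
put
\[
 x_n(t):=\Big(\sum_{j_1,\dots,j_n\text{ distinct}}\|\kappa_t^{N,j_1\dots j_n}\|_2^2\Big)^{1/2}.
\]

\begin{proposition}\label{prop:correlations}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $n\ge2$ and $p\ge1$, $\sup_N\sup_{t\le T}\E[x_n(t)^p]<\infty$.
\item For all $n\ge3$ and $t\le T$, $\E[x_n(t)^2]\to0$ as $N\to\infty$.
\end{enumerate}
\end{proposition}

We use Subsection~\ref{subsec:dilation} with a deterministic centering. Let
$\zeta^j=\zeta$ solve the equation for $\xi$ with $V$ replaced by $(1-1/N)V$.
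Then $\overline h^j$ and $B_{a,t}^j=:B_{a,t}$ are deterministic and do not
depend on $j$. The filter $\widehat\gamma^j$ is a function of $Y^j$ alone, and
$\E_\Q\widehat\gamma_t^j=\zeta_t$.

\subsection{A uniform bound for complex coupling}

Let $\mathfrak h_t$ be the space of square-integrable $\HH\otimes\HH$-valued
functions of one pair of paths $(Y^j,U^j)|_{[0,t]}$. The $\varphi_t^j$ are now
copies of one unit vector $\varphi_t\in\mathfrak h_t$, and
$\psi_t^\lambda\in\mathfrak h_t^{\otimes N}$. Moreover,
\begin{equation}\label{eq:mean-zero}
 \langle\varphi_t,B_{a,t}\varphi_t\rangle_{\mathfrak h_t}=\Tr(B_{a,t}\zeta_t)=0.
\end{equation}

\begin{lemma}\label{lem:complex}
Let $\delta:=\frac12e^{-720\sv T}$ and
$\mathcal O:=\{\lambda\in\mathbb C:|\lambda|<2,\ |\operatorname{Im}\lambda|<\delta\}$.
Then
\[
 \|e^{\delta\widehat\cN_t}\psi_t^\lambda\|_{L^2}\le e
 \qquad\text{for all }\lambda\in\mathcal O,\ t\le T,\ N\ge2.
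\]
\end{lemma}

\begin{proof}
Let $q_j$ project onto the orthogonal complement of $\varphi_t$ in the $j$-th
copy of $\mathfrak h_t$, and put $\cN_t:=\sum_jq_j$. The projection
$\widehat q_j$ acts on the same copy and annihilates $\varphi_t$, so
$\widehat q_j\le q_j$. Thus $\widehat\cN_t$ commutes with $\cN_t$ and is
bounded by it. It suffices to prove the estimate for $\cN_t$.

The one-particle propagator from $t$ to $T$ is an isometry
$J_t:\mathfrak h_t\to\mathfrak h_T$ with $J_t\varphi_t=\varphi_T$. Hence
$J_t^{\otimes N}$ intertwines $\cN_t$ and $\cN:=\cN_T$. By
\eqref{eq:duhamel}, $\Psi_t:=J_t^{\otimes N}\psi_t^\lambda$ solves, in the
integral sense,
\[
 \dot\Psi_t=-\i\lambda\mathbb H_t\Psi_t,\qquad\Psi_0=\varphi_T^{\otimes N},\qquad
 \mathbb H_t:=\frac1N\sum_av_a\sum_{i<j}(J_tB_{a,t}J_t^*)_i(J_tB_{a,t}J_t^*)_j.
\]
Lemma~\ref{lem:excitations} applies by \eqref{eq:mean-zero}. Write
$\mathbb H_t=\sum_{r=-2}^2\mathbb H_t^{(r)}$, where $\mathbb H_t^{(r)}$
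changes $\cN$ by $r$. By self-adjointness, the block of $\mathbb H_t$ between
levels $n$ and $n'$ has norm at most
$18\sv(\min\{n,n'\}+2)\le36\sv\sqrt{(n+1)(n'+1)}$. Thus
\[
 |\langle u,\mathbb H_t^{(r)}u\rangle|\le36\sv\langle u,(\cN+1)u\rangle.
\]
Put $\theta_t:=e^{-720\sv t}-\delta\in[\delta,1]$ and
$u_t:=e^{\theta_t(\cN+1)}\Psi_t$. For almost every $t$,
\[
 \frac12\frac{\d}{\d t}\|u_t\|^2=\dot\theta_t\langle u_t,(\cN+1)u_t\rangle
 +\operatorname{Im}\Big(\lambda\sum_re^{r\theta_t}\langle u_t,\mathbb H_t^{(r)}u_t\rangle\Big).
\]
The sum without the factors $e^{r\theta_t}$ is real, and
$\sum_{|r|\le2}|e^{r\theta}-1|\le10\theta$ for $\theta\in[0,1]$. The
right-hand side is therefore at most
\[
 \big(\dot\theta_t+36\sv(20\theta_t+5\delta)\big)\langle u_t,(\cN+1)u_t\rangle\le0.
\]
It follows that $\|u_t\|\le\|u_0\|\le e$.
\end{proof}

\subsection{Holomorphic correlation functions}

Fix $t\le T$, $n\ge1$ and self-adjoint operators $O_1,\dots,O_n$ on $\HH$ of
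norm at most one. Put $\overline Z:=\prod_j\Tr\,\widehat\gamma_t^j$ and
$\overline\Q:=\overline Z\,\Q$. Under $\overline\Q$, the records are
independent and identically distributed. The density of $\P$ with respect to
$\overline\Q$ on $\cY_t$ is $\Lambda:=|\psi_t|^2/\overline Z$.

Let $\widetilde O_{u,j}$ be $O_u-\Tr(O_u\overline\gamma_t^j)I$ acting on
particle $j$. For $J\subset[n]$ and distinct labels $\bj=(j_u)_{u\in J}$,
define
\[
 \mu_J^\lambda(\bj):=\overline Z^{-1}\Big\langle\psi_t^{\overline\lambda},
 \prod_{u\in J}\widetilde O_{u,j_u}\psi_t^\lambda\Big\rangle.
\]
The scalar product is that of the fiber, and is antilinear in its first
argument. For fixed $N$ the Dyson coefficients decay factorially, so
$\mu_J^\lambda$ is almost surely entire in $\lambda$. Norms in $\ell^2$ refer
to sums over distinct labels.

By the centering,
$\widetilde O_{u,j}=\widehat q_j\widetilde O_{u,j}+(1-\widehat q_j)\widetilde O_{u,j}\widehat q_j$.
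Hence
\[
 \overline Z\,|\mu_J^\lambda(\bj)|\le2^{|J|}\sum_{J'\subset J}
 \Big|\prod_{u\in J'}\widehat q_{j_u}\psi_t^{\overline\lambda}\Big|\,
 \Big|\prod_{u\in J\setminus J'}\widehat q_{j_u}\psi_t^\lambda\Big|.
\]
Summing the squares of each term over the labels gives
\begin{equation}\label{eq:mu}
 \overline Z\,\|\mu_J^\lambda\|_{\ell^2}\le4^n
 \big|(1+\widehat\cN_t)^{n/2}\psi_t^{\overline\lambda}\big|\,
 \big|(1+\widehat\cN_t)^{n/2}\psi_t^\lambda\big|.
\end{equation}

For $n\ge2$, let $\varpi:=e^{2\pi\i/n}$ and, for distinct $j_1,\dots,j_n$, set
\begin{equation}\label{eq:f}
 f^\lambda(\bj):=\frac1n\sum_{r:[n]\to\mathbb Z_n}\varpi^{r(1)+\dots+r(n)}
 \prod_{b\in\mathbb Z_n}\mu_{r^{-1}(b)}^\lambda(\bj).
\end{equation}
We refer to the $n$ factors in the product as \emph{replicas}. Then
\begin{equation}\label{eq:f-properties}
 f^1(\bj)=\Lambda^n\,\Tr\big(\kappa_t^{N,\bj}\,O_1\otimes\cdots\otimes O_n\big),\qquad
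 \|f^\lambda\|_{\ell^2}\le n^n\max_J\|\mu_J^\lambda\|_{\ell^2}^n.
\end{equation}
The inequality holds because the replicas depend on disjoint sets of labels.

For the identity, let $X_1,\dots,X_n$ be the outcomes of the commuting
observables $\widetilde O_{u,j_u}$ in the state $\rho_t^N$. Take independent
copies $X^{(b)}$, $b\in\mathbb Z_n$, of this vector, and put
$\widehat X_u:=\sum_b\varpi^bX_u^{(b)}$. The joint cumulant of
$(\widehat X_u)_{u\in J}$ is $\sum_b\varpi^{b|J|}$ times that of
$(X_u)_{u\in J}$. It vanishes for $0<|J|<n$. The mean of
$\prod_u\widehat X_u$, which is $nf^1(\bj)/\Lambda^n$, is therefore $n$ times
the joint cumulant of $X_1,\dots,X_n$. This cumulant is unaffected by the
centering, and is the trace in \eqref{eq:f-properties}.

\begin{proof}[Proof of Proposition~\ref{prop:correlations}(i)]
Put $\Theta:=|(1+\widehat\cN_t)^{n/2}\psi_t|^2/|\psi_t|^2$. Jensen's
inequality for the spectral measure of $\widehat\cN_t$ and
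Lemma~\ref{lem:complex} give
\[
 \E[\Theta^p]\le\|(1+\widehat\cN_t)^{np/2}\psi_t\|_{L^2}^2\le c,\qquad p\ge1.
\]
By \eqref{eq:mu}, $\|\mu_J^1\|_{\ell^2}\le4^n\Lambda\Theta$. Let the $O_u$
range over a self-adjoint orthonormal basis of operators. Then
\eqref{eq:f-properties} gives $x_n(t)\le c\,\Theta^n$.
\end{proof}

For $n=1$, the same bound on $\mu_J^1$ gives
$\E\sum_j\|\rho_t^{N,j}-\overline\gamma_t^j\|_2^2\le c$. The records have
drifts $\sqrt\eta\,b_k(\rho^{N,j})$ under $\P$ and
$\sqrt\eta\,b_k(\overline\gamma^j)$ under $\overline\Q$. Girsanov's theorem
yields
\[
 \E\log\Lambda=\frac\eta2\sum_{k,j}\E\int_0^tb_k(\rho_s^{N,j}-\overline\gamma_s^j)^2\,\d s\le c.
\]
By the entropy inequality,
\begin{equation}\label{eq:contiguity}
 \P(E)\log\big(1/\overline\Q(E)\big)\le c+\log2,\qquad E\in\cY_t.
\end{equation}

\subsection{Expansion at zero coupling and conclusion}

\begin{lemma}\label{lem:graphs}
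Write $f^\lambda=\sum_{p\ge0}\lambda^pf_p$. For every fixed $p$,
\[
 \E_{\overline\Q}\|f_p\|_{\ell^2}^2\le cN^{2-n}.
\]
\end{lemma}

\begin{proof}
By symmetry, it suffices to bound $f_p(1,\dots,n)$ by $cN^{1-n}$ in
$L^2(\overline\Q)$. We call the labels $1,\dots,n$ \emph{marked}.

\emph{Step 1: expansion.}
Expand the $2n$ vectors in \eqref{eq:f} into Dyson series, and expand each
$\Delta$ into pairs. Then $f_p$ is an integral over $s_1<\dots<s_p\le t$ of a
sum in which each time is assigned a pair of distinct labels, an index $a$,
a side of the scalar product, and a replica. The pairs are the edges of a
multigraph on $[N]$.

Each summand is a bounded coefficient times
$N^{-p}\varpi^{r(1)+\dots+r(n)}\prod_lg_l(Y^l)$. The coefficient depends only
on the indices $a$ and the sides. The function $g_l$ is a product, over the
$n$ replicas, of ratios
\[
 \langle\varphi',O\varphi''\rangle_{\mathfrak k_t}\big/\Tr\,\widehat\gamma_t^l.
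\]
Here $\varphi'$ and $\varphi''$ are obtained from the evolution of
$\varphi^l$ by inserting $B_{a,s}$ for each edge at $l$ assigned to that
replica and side. The operator $O$ is $\widetilde O_{l,l}$ if $l$ is marked
and $r(l)$ is that replica, and is the identity otherwise.

The solutions of \eqref{eq:sse} have moments of all orders, uniformly in $N$
and in the times. So does $1/\Tr\,\widehat\gamma_t^l$, because the trace is a
stochastic exponential with bounded integrand. Thus every moment of $g_l$
under $\overline\Q$ is bounded. If $l$ is unmarked and isolated, then
$g_l=1$. If $l$ is unmarked and has degree one, then
$\E_{\overline\Q}g_l=0$ by isometry and \eqref{eq:mean-zero}.

\emph{Step 2: cancellation.}
Fix the times, edges, indices and sides, and sum over the replica assignments
of the edges and marked labels. Choose a connected component containing $n'$
marked labels. Shift by one all replica assignments in this component. This
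permutes the assignments, leaves every $g_l$ unchanged, and multiplies the
phase by $\varpi^{n'}$. The sum therefore vanishes if $0<n'<n$. Only graphs
in which all marked labels lie in one component remain.

\emph{Step 3: power counting.}
Group the remaining terms by the pattern of coincidences among the $2p$
endpoints and the marked labels. The number of patterns is bounded
independently of $N$. Fix a pattern and all the other assignments. Let $v$ be
the number of unmarked vertices that are not isolated, and let $v_1$ of these
have degree one.

The sum over the distinct labels of these $v$ vertices has
$L^2(\overline\Q)$ norm at most $cN^{v-v_1/2}$. Indeed, expand its squared
modulus into two copies. A term has zero expectation unless each of the $v_1$
centered factors in the first copy shares its label with a factor in the
second. This leaves at most $2v-v_1$ free labels.

The contribution of the pattern is thus at most $cN^{-(p-v+v_1/2)}$, and
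$p-v+v_1/2$ is additive over components. The component containing the marked
labels contributes at least $n-1$, since it has a spanning tree. Any other
component with an edge either has at least as many edges as vertices, or is a
tree with at least two leaves. In both cases its contribution is nonnegative.
Hence $p-v+v_1/2\ge n-1$. Integration over the times completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:correlations}(ii)]
Let $n\ge3$. By \eqref{eq:mu}, Cauchy--Schwarz and Lemma~\ref{lem:complex},
\[
 \sup_N\sup_{\lambda\in\mathcal O}\E_{\overline\Q}\|\mu_J^\lambda\|_{\ell^2}<\infty.
\]
The norm of a holomorphic function satisfies the sub-mean-value inequality.
Thus the supremum of $\|\mu_J^\lambda\|_{\ell^2}$ over any compact subset of
$\mathcal O$ also has bounded expectation. By \eqref{eq:f-properties}, the
corresponding supremum of $\|f^\lambda\|_{\ell^2}$ is bounded in
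$\overline\Q$-probability, uniformly in $N$.

Put $\phi_N(\lambda):=\langle f^1,f^\lambda\rangle_{\ell^2}/\|f^1\|_{\ell^2}$,
with $\phi_N:=0$ if $f^1=0$. By Montel's theorem, the laws of $\phi_N$ under
$\overline\Q$ are tight in the space of holomorphic functions on
$\mathcal O$. By Lemma~\ref{lem:graphs}, each Taylor coefficient of $\phi_N$
at zero tends to zero in probability. Since $\mathcal O$ is connected, every
limit law is concentrated on the zero function. In particular,
$\|f^1\|_{\ell^2}=\phi_N(1)\to0$ in $\overline\Q$-probability.

By \eqref{eq:contiguity}, this convergence also holds in $\P$-probability.
Moreover, $\P(\Lambda<\varepsilon)\le\varepsilon$ for every $\varepsilon>0$.
Hence $\Lambda^{-n}\|f^1\|_{\ell^2}\to0$ in $\P$-probability. Letting the
$O_u$ range over a basis in \eqref{eq:f-properties}, we obtain $x_n(t)\to0$
in probability. Part (i) gives convergence in $L^2$.
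\end{proof}

\section{Proof of the central limit theorem}\label{sec:clt}

We drop the superscript $N$ from marginals and correlations, and write
$\overline\rho:=N^{-1}\sum_l\rho^l$ and $C^{N,ij}:=N\kappa^{ij}$. By
exchangeability, Proposition~\ref{prop:correlations}(i) gives
\begin{equation}\label{eq:apriori}
 \E\|\kappa_t^{1\dots n}\|_2^2\le cN^{-n},\qquad n\ge2.
\end{equation}

\subsection{The first two marginal equations}

For $l\notin S$, the coefficient of $\d W^{k,l}$ in the equation for $\rho^S$
is $\sqrt\eta\,(\id\otimes b_k)(\rho^{Sl}-\rho^S\otimes\rho^l)$. Taking the
partial trace of \eqref{eq:belavkin} therefore gives
\begin{equation}\label{eq:first}
\begin{aligned}
 \d\rho^i={}&\big(\mathfrak l_t(\rho^i)+\cR(\rho^i)(\overline\rho-\xi)+r^i\big)\d t
 +\sqrt\eta\sum_k\cE_k(\rho^i)\,\d W^{k,i}\\
 &+\sqrt\eta\sum_k\sum_{l\ne i}(\id\otimes b_k)\kappa^{il}\,\d W^{k,l},
\end{aligned}
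\end{equation}
where
\[
 r^i:=-\frac1N\cR(\rho^i)\rho^i-\frac\i N\sum_{l\ne i}\Tr_2[V,\kappa^{il}].
\]
By \eqref{eq:apriori}, $\E\|r^i\|_2^2\le cN^{-2}$, and the last martingale in
\eqref{eq:first} has expected quadratic variation at most $c/N$.
Independence of the $\gamma^j$ gives
$\E\|\overline\rho-\xi\|_2^2\le2\E\|\rho^1-\gamma^1\|_2^2+2/N$. The remaining
coefficients are Lipschitz on the state space. Subtracting \eqref{eq:MF} and
using the inequalities of Doob and Gronwall, we obtain
\begin{equation}\label{eq:first-bound}
 \E\sup_{t\le T}\|F_t^{N,i}\|_2^2+\sup_{t\le T}\E\|G_t^N\|_2^2\le c.
\end{equation}

\begin{lemma}\label{lem:second}
For $i\ne j$,
\begin{equation}\label{eq:second}
\begin{aligned}
 \d C^{N,ij}={}&\Big(\cK(\rho^i,\overline\rho)_1C^{N,ij}+\cK(\rho^j,\overline\rho)_2C^{N,ij}
 +\cT(\rho^i,\rho^j)+r^{ij}\Big)\d t\\
 &+\frac1N\sum_{l\ne i,j}\Big(\cR(\rho^i)_1C^{N,lj}+\cR(\rho^j)_2C^{N,il}-C^{N,il}\diamond C^{N,lj}\Big)\d t\\
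 &+\sqrt\eta\sum_k\Big(\cE_k'(\rho^i)_1C^{N,ij}\,\d W^{k,i}+\cE_k'(\rho^j)_2C^{N,ij}\,\d W^{k,j}\Big)\\
 &+N\sqrt\eta\sum_k\sum_{l\ne i,j}(\id\otimes\id\otimes b_k)\kappa^{ijl}\,\d W^{k,l},
\end{aligned}
\end{equation}
where $\|r^{ij}\|_2\le c\|\kappa^{ij}\|_2+c\sum_{l\ne i,j}\|\kappa^{ijl}\|_2$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\rho^{ij}-\rho^i\otimes\rho^j$. With each factor on
its own particles,
\[
 \rho^{ijl}=\rho^i\rho^j\rho^l+\kappa^{ij}\rho^l+\kappa^{il}\rho^j+\rho^i\kappa^{jl}+\kappa^{ijl}.
\]
In the coefficient of an exterior noise, only $\kappa^{ijl}$ survives. The
coefficient of $\sqrt\eta\,\d W^{k,i}$ is
\[
 (\cC_k-b_k(\rho^i))_1\rho^{ij}-\cE_k(\rho^i)\otimes\rho^j
 -\rho^i\otimes(b_k\otimes\id)\kappa^{ij}=\cE_k'(\rho^i)_1\kappa^{ij}.
\]
The covariation of $\rho^i$ and $\rho^j$, which is subtracted, has density
\[
 \eta\sum_k\Big(\cE_k(\rho^i)\otimes(b_k\otimes\id)\kappa^{ij}
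 +(\id\otimes b_k)\kappa^{ij}\otimes\cE_k(\rho^j)\Big)+\sum_{l\ne i,j}\kappa^{il}\diamond\kappa^{lj}.
\]
This accounts for the last term in $\cK$ and for the quadratic term.

For $l\ne i,j$, the interaction between $i$ and $l$ contributes to the drift
of $N\kappa^{ij}$ the quantity
\[
 -\i[V^{\rho^l}\otimes I,\kappa^{ij}]+\cR(\rho^i)_1\kappa^{lj}-\i\,\Tr_l[V_{il},\kappa^{ijl}].
\]
The interaction between $j$ and $l$ is analogous. The interaction between $i$
and $j$ contributes $\cT(\rho^i,\rho^j)$ and a term bounded by
$c\|\kappa^{ij}\|_2$. Replacing $\sum_{l\ne i,j}\rho^l$ by $N\overline\rho$
gives an error of the same size. The terms containing $h$ and $\cD$ act
separately on each factor of $\kappa^{ij}$.
\end{proof}

\subsection{Convergence to the Riccati equation}

\begin{proof}[Proof of Theorem~\ref{thm:clt}(i)]
The limit for $n\ge3$ follows from Proposition~\ref{prop:correlations}(ii)
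and exchangeability. We treat the pair correlation in three steps.

\emph{Step 1: local solution.}
For square-integrable kernels $X,X'$ at a fixed time,
\[
 \|\E_3[X^{13}\diamond X'^{32}]\|_2^2\le c\,\E_3\|X^{13}\|_2^2\;\E_3\|X'^{32}\|_2^2.
\]
The two factors on the right are independent. The quadratic term in
\eqref{eq:riccati} thus comes from a bounded bilinear map on $L^2$. The other
terms are affine with bounded coefficients. Picard iteration gives a unique
maximal solution, which can be continued as long as $\E\|C_t\|_2^2$ stays
bounded. Fix a compact interval $[0,\tau]\subset[0,T]$ on which it exists.

\emph{Step 2: comparison.}
For an array $X=(X^{ij})_{i\ne j}$, put
$|X|_N^2:=N^{-2}\sum_{i\ne j}\|X^{ij}\|_2^2$. Then $|C^N|_N=x_2$, and
Cauchy--Schwarz gives
\begin{equation}\label{eq:product}
 \Big|\Big(\frac1N\sum_{l\ne i,j}X^{il}\diamond X'^{lj}\Big)_{i\ne j}\Big|_N\le c|X|_N|X'|_N.
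\end{equation}
Let $D^{ij}:=C^{N,ij}-C^{ij}$. Subtract \eqref{eq:riccati} from
\eqref{eq:second}, first replacing $C^N$ by $C$ while keeping the
coefficients and empirical sums of \eqref{eq:second}. The resulting drift
difference has norm at most $c\Xi|D|_N$, where $\Xi:=1+|C^N|_N+|C|_N$. The
difference in the coefficients of the pair's own noises has norm at most
$c|D|_N$. The exterior martingale has quadratic variation density at most
$cx_3^2$ for the norm $|\cdot|_N$. Three errors remain.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The remainder satisfies $|r|_N\le c(N^{-1}x_2+N^{-1/2}x_3)$.
\item Replacing $\rho^i,\rho^j,\overline\rho$ by $\gamma^i,\gamma^j,\xi$
changes the drift and noise coefficients by at most
\[
 c\big(\|\rho^i-\gamma^i\|_2+\|\rho^j-\gamma^j\|_2+\|\overline\rho-\xi\|_2\big)
 \Big(1+\|C^{ij}\|_2+\frac1N\sum_{l\ne i,j}(\|C^{il}\|_2+\|C^{lj}\|_2)\Big).
\]
The first factor is bounded and tends to zero in probability, by
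\eqref{eq:first-bound}. The square of the second is uniformly integrable.
This error tends to zero in $L^2$.
\item Replacing the empirical sums by $\E_l$ gives a drift error whose norm
$|\cdot|_N$ tends to zero in $L^1$. For bounded $C_t$, this follows from
conditional independence given $W^i,W^j$. In general, let $C'_t$ be a
truncation of $C_t$. By Step 1 and \eqref{eq:product}, the expected norm of
the error changes by at most $c(1+\|C_t\|_{L^2})\|C_t-C'_t\|_{L^2}$,
uniformly in $N$.
\end{enumerate}
These limits hold for each $t\le\tau$, with bounds uniform in $t$. Let $e$
and $e'$ be the norms of the total drift and noise errors in (a)--(c).
Dominated convergence and Proposition~\ref{prop:correlations} give
\[
 \varepsilon_N:=\E\int_0^\tau\big(e_t+(e'_t)^2+x_3(t)^2\big)\d t\longrightarrow0.
\]
For a sufficiently large constant $c_0$, put
$S_t:=\exp(-c_0\int_0^t\Xi_s\,\d s)|D_t|_N^2$. By It\^o's formula, the drift
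of $S$ is at most $2\sqrt S\,e+c(e')^2+cx_3^2$. Stopping when $S$ reaches one
gives $\E\min\{S_t,1\}\le c\,\varepsilon_N$.

Since $\E\int_0^\tau\Xi_s\,\d s$ is bounded, $|D_t|_N\to0$ in probability.
The variables $|C_t^N|_N^2$ are uniformly integrable by
Proposition~\ref{prop:correlations}(i). So are the $|C_t|_N^2$, being bounded
by averages of identically distributed integrable variables. Hence
$\E|D_t|_N^2\to0$, and exchangeability gives $\E\|D_t^{12}\|_2^2\to0$.

\emph{Step 3: continuation.}
This convergence and \eqref{eq:apriori} bound $\E\|C_t\|_2^2$ on $[0,\tau]$
by a constant independent of $\tau$. The solution therefore exists on
$[0,T]$, and Step 2 applies with $\tau=T$.
\end{proof}

\subsection{Remaining proofs}

\begin{proof}[Proof of Theorem~\ref{thm:clt}(ii)]
Subtract \eqref{eq:MF} from \eqref{eq:first}, and also average
\eqref{eq:first} over the particles. This gives
\begin{align*}
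 \d F^{N,j}={}&\big(\mathfrak l_t(F^{N,j})+\cR(\rho^j)G^N+\sqrt Nr^j\big)\d t
 +\sqrt{\frac\eta N}\sum_k\sum_{l\ne j}(\id\otimes b_k)C^{N,jl}\,\d W^{k,l}\\
 &+\sqrt\eta\sum_k\Big(\cE_k'(\gamma^j)F^{N,j}-N^{-1/2}b_k(F^{N,j})F^{N,j}\Big)\d W^{k,j},\\
 \d G^N={}&\Big(\mathfrak l_t(G^N)+\cR(\overline\rho)G^N+N^{-1/2}\sum_ir^i\Big)\d t\\
 &+\sqrt{\frac\eta N}\sum_{k,l}\Big(\cE_k(\rho^l)+\frac1N\sum_{i\ne l}(\id\otimes b_k)C^{N,il}\Big)\d W^{k,l}.
\end{align*}
Thus $\mathsf X^N:=(G^N,F^{N,1},\dots,F^{N,n})$ solves \eqref{eq:limit} with
the driving martingale replaced by $\mathsf M^N+\mathsf R^N$, where
\[
 \mathsf M_t^N:=\sqrt{\frac\eta N}\sum_{l=n+1}^N\sum_k\int_0^t\mathsf g_s^{k,l}\,\d W_s^{k,l}.
\]
The drift of $\mathsf R^N$ has total variation tending to zero in
probability, and the quadratic variation of $\mathsf R^N$ also tends to zero.
Indeed, \eqref{eq:first-bound} and the bound on $r^i$ control the drifts, the
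quadratic noise term and the replacement of $\cE_k(\rho^l)$. Part (i) and
dominated convergence allow $C^N$ to be replaced by $C$. The average over $i$
converges in $L^2$ by conditional independence given $W^l$. The omitted terms
with $l\le n$ have expected quadratic variation $O(1/N)$.

Let $\Phi_t$ be the fundamental matrix of the homogeneous part of
\eqref{eq:limit}. It is continuous, invertible, and a functional of
$W^1,\dots,W^n$. The martingale $\mathsf M^N$ is orthogonal to these Brownian
motions. The covariations of $\mathsf R^N$ with them tend to zero in total
variation. Variation of constants therefore gives
\[
 \sup_{t\le T}\Big\|\mathsf X_t^N-\Phi_t\int_0^t\Phi_s^{-1}\,\d\mathsf M_s^N\Big\|\longrightarrow0
 \qquad\text{in probability}.
\]

Condition on $W^1,\ldots,W^n$. The integral is then $N^{-1/2}$ times a sum of
$N-n$ independent, identically distributed, continuous square-integrable
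martingales. By the law of large numbers, its bracket converges at every time
to
\[
 \int_0^t\Phi_s^{-1}\Sigma_s(\Phi_s^{-1})^\top\d s,
\]
which is deterministic under the conditioning. Continuous martingales started
at zero whose brackets converge in probability to a continuous deterministic
function converge in law to the Gaussian martingale with that bracket
\cite[Theorem~7.1.4]{EK}. The conditional limit is thus the conditional law
of $\int\Phi^{-1}\Sigma^{1/2}\d\widetilde W$. Multiplying this process by
$\Phi$ gives the solution of \eqref{eq:limit}, which is therefore
conditionally Gaussian. Integration over $W^1,\dots,W^n$ proves the joint
convergence.

Finally, connected correlations of fixed order are uniformly bounded. Their
definition and \eqref{eq:apriori} give
$\E\|\rho_t^{1\dots n}-\bigotimes_{j\le n}\rho_t^j\|_1\le c/N$. Expanding
$\bigotimes_j(\gamma^j+N^{-1/2}F^{N,j})$ proves the last assertion.
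\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}(iii)]
The formula for the mean is immediate. Put $X_j:=O_j-\Tr(O\rho_t^j)I$, and
write $\langle\cdot\rangle$ for expectation in the state $\rho_t^N$. Expand
$\langle(N^{-1/2}\sum_jX_j)^p\rangle$, group equal labels, and express each
marginal through connected correlations. This gives finitely many sums, over
distinct labels, of products of clusters. A cluster with $n$ labels and
positive exponents $e_1,\dots,e_n$ of sum $e$ has value
\[
 N^{-e/2}\,\Tr\big(\kappa_t^{j_1\dots j_n}X_{j_1}^{e_1}\cdots X_{j_n}^{e_n}\big).
\]
The sum of its absolute values over the labels is at most
$cN^{(n-e)/2}x_n(t)$ if $n\ge2$, and at most $cN^{1-e/2}$ if $n=1$. It is
zero if $n=e=1$. By Proposition~\ref{prop:correlations}, these sums are
bounded in probability and tend to zero unless $e=2$.

The surviving terms are indexed by the pairings of $[p]$. Each pair
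contributes $a_{ij}:=N^{-1}\langle X_iX_j\rangle$, where $i=j$ is allowed,
and different pairs use disjoint labels. The last restriction can be removed
at a cost tending to zero in probability, because
\[
 \sum_{i,j}|a_{ij}|\le c(1+x_2),\qquad\sum_i\Big(\sum_j|a_{ij}|\Big)^2\le\frac{c(1+x_2^2)}N.
\]
Thus every moment differs by a term tending to zero in probability from that
of a centered Gaussian with variance
\[
 \sum_{i,j}a_{ij}=\frac1N\sum_j\big(\Tr(O^2\rho_t^j)-\Tr(O\rho_t^j)^2\big)
 +\frac1{N^2}\sum_{i\ne j}\Tr\big((O\otimes O)C_t^{N,ij}\big).
\]
By \eqref{eq:first-bound} and part (i), we may replace $\rho^j$ by $\gamma^j$
and $C^N$ by $C$. Terms with disjoint labels are then independent, so the
variance converges in probability to $s_t(O)$. The method of moments, applied
along almost surely convergent subsequences, completes the proof.
\end{proof}

\appendix
\section{The excitation estimate}\label{app}

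\begin{proof}[Proof of Lemma~\ref{lem:excitations}]
The tensor product is the orthogonal sum, over $A\subset[N]$, of the ranges
of $\prod_{j\in A}q_j\prod_{j\notin A}p_j$. On the summand indexed by $A$, we
have $\cN=|A|$. Write
\[
 D_j=q_jD_jp_j+q_jD_jq_j+p_jD_jq_j,
\]
and expand $\mathsf e_r$ accordingly. Its terms are indexed by disjoint sets
$J_+,J_0,J_-$, on which the three parts are used. Such a term has norm at
most $2^r$. It vanishes on the summand $A$ unless $J_0\cup J_-\subset A$ and
$J_+\cap A=\emptyset$, and then maps it into the summand
$A'=(A\setminus J_-)\cup J_+$. In particular, it changes $\cN$ by at most $r$.

Fix the cardinalities $r_+,r_0,r_-$ of the three sets, and put
$n':=\min\{N,n+r\}$. If $|A|\le n$, then $|A|,|A'|\le n'$. The numbers of
triples leaving a given $A$ and entering a given $A'$ are at most
\[
 \frac{N^{r_+}(n')^{r_0+r_-}}{r_+!\,r_0!\,r_-!}
 \qquad\text{and}\qquad
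 \frac{N^{r_-}(n')^{r_0+r_+}}{r_+!\,r_0!\,r_-!},
\]
respectively. By the Schur test and $n'\le N$, this part of
$\mathsf e_r\1_{\{\cN\le n\}}$ has norm at most
$2^r(Nn')^{r/2}/(r_+!\,r_0!\,r_-!)$. The sum of $1/(r_+!\,r_0!\,r_-!)$ over
$r_++r_0+r_-=r$ equals $3^r/r!$, which proves the bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} G.~Ben Arous, K.~Kirkpatrick and B.~Schlein,
\emph{A central limit theorem in many-body quantum dynamics},
Comm. Math. Phys. \textbf{321} (2013), 371--417.

\bibitem{BGS} T.~Bodineau, I.~Gallagher and L.~Saint-Raymond,
\emph{The Brownian motion as the limit of a deterministic system of hard-spheres},
Invent. Math. \textbf{203} (2016), 493--553.

\bibitem{BGH} A.~de Bouard, G.~Guo and T.~H\'erouard,
\emph{Infinite dimensional mean-field Belavkin equation: well-posedness and derivation},
arXiv:2507.19231.

\bibitem{BvHJ} L.~Bouten, R.~van Handel and M.~R.~James,
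\emph{An introduction to quantum filtering},
SIAM J. Control Optim. \textbf{46} (2007), 2199--2241.

\bibitem{CCD} I.~Carusotto, Y.~Castin and J.~Dalibard,
\emph{$N$-boson time-dependent problem: a reformulation with stochastic wave functions},
Phys. Rev. A \textbf{63} (2001), 023606.

\bibitem{CAAL} S.~Chalal, N.~H.~Amini, H.~Amini and M.~Lauri\`ere,
\emph{Dynamic programming principle and stabilization for mean-field quantum filtering systems},
arXiv:2602.12472.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz,
\emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{GRD} M.~G.~Ginzburg, S.~Rademacher and G.~De Palma,
\emph{Exponential concentration of fluctuations in mean-field boson dynamics},
arXiv:2602.16658.

\bibitem{Guo} G.~Guo,
\emph{Propagation of chaos for Belavkin equations beyond pure states},
arXiv:2606.29557.

\bibitem{Kar} S.~Kar,
\emph{A dynamic central limit theorem for mean-field quantum filtering},
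arXiv:2609.13346.

\bibitem{K21} V.~N.~Kolokoltsov,
\emph{The law of large numbers for quantum stochastic filtering and control of many-particle systems},
Theoret. Math. Phys. \textbf{208} (2021), 937--957.

\bibitem{K22} V.~N.~Kolokoltsov,
\emph{Quantum mean-field games},
Ann. Appl. Probab. \textbf{32} (2022), 2254--2288.

\bibitem{K26} V.~N.~Kolokoltsov,
\emph{Quantum filtering and propagation of chaos for open quantum systems, with
applications to quantum feedback control and quantum mean-field games},
arXiv:2607.08507.

\bibitem{LNS} M.~Lewin, P.~T.~Nam and B.~Schlein,
\emph{Fluctuations around Hartree states in the mean-field regime},
Amer. J. Math. \textbf{137} (2015), 1613--1650.

\bibitem{MvH} M.~Mirrahimi and R.~van Handel,
\emph{Stabilizing feedback controls for quantum systems},
SIAM J. Control Optim. \textbf{46} (2007), 445--467.

\bibitem{Pickl} P.~Pickl,
\emph{A simple derivation of mean field limits for quantum systems},
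Lett. Math. Phys. \textbf{97} (2011), 151--164.

\bibitem{Ruelle} D.~Ruelle,
\emph{Statistical Mechanics: Rigorous Results}, Benjamin, 1969.

\bibitem{Sylvester} G.~S.~Sylvester,
\emph{Representations and inequalities for Ising model Ursell functions},
Comm. Math. Phys. \textbf{42} (1975), 209--220.

\end{thebibliography}

\end{document}
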